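\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks[4]
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp conditions for instance optimality in phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Xu showed that phaseless $\ell_p$-minimization, $0<p\le1$, is instance optimal of order $k$ when the measurement map is bi-Lipschitz on $s$-sparse vectors with a small enough condition number. We find the asymptotically optimal bound on this condition number, namely $\sqrt{2/p}\,\big(2s/((2-p)k)\big)^{1/p-1/2}$, for both real and complex signals. For Gaussian matrices we reduce the number of measurements to the optimal order $k+pk\log(en/k)$. We also locate the phase transition for $(2,2)$-instance optimality in probability of phaseless $\ell_1$-minimization. As $k,n/k\to\infty$, it occurs at $\frac{2\pi^2}{\pi^2-4}k\log(n/k)$ measurements in the real case and at $\frac{16}{16-\pi^2}k\log(n/k)$ in the complex case. Finally, we give a decoder based on convex programming that is instance optimal for all signals with $O(k^2\log(en))$ Gaussian measurements. The previous bound for a tractable decoder was of order $k^3$, up to logarithms, and covered the real case.
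\end{abstract}
\maketitle

\section{Introduction}

Let $\F\in\{\R,\CC\}$ and let $\Sigma_k$ be the set of vectors in $\F^n$ with at most $k$ nonzero entries. The compressibility of a signal $x\in\F^n$ is measured by
\[
\sigma_k(x)_q:=\min_{z\in\Sigma_k}\|x-z\|_q,\qquad q>0.
\]
A decoder is called instance optimal if its error on every signal is controlled by this quantity. We ask exactly what is required of a matrix $A\in\F^{m\times n}$ for such a guarantee when only the magnitudes $|Ax|$ are observed.

\subsection{Linear measurements}
For the data $Ax$, the restricted isometry property implies that $\ell_1$-minimization is instance optimal \cite{CRT,CDD}, and several sharp results are available. Cai and Zhang \cite{CZ} found the optimal restricted isometry condition; see \cite{DG,ZL} for $p<1$. The number of measurements needed by $\ell_p$-minimization has order $k+pk\log(en/k)$ \cite{CS,FPRU}. For a fixed real $k$-sparse signal with $k\ll n$ and a Gaussian matrix, $\ell_1$-minimization has a phase transition at $2k\log(n/k)$ measurements \cite{DT}. Wojtaszczyk \cite{W} used a quotient property of Gaussian matrices to bound the error for a fixed signal by $C\sigma_k(x)_2$.

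\subsection{Phaseless measurements}
The data $|Ax|$ do not determine the global phase, so errors are measured by
\[
\dist_q(x,z):=\min_{c\in\F,\,|c|=1}\|x-cz\|_q,\qquad \dist:=\dist_2 .
\]
A pair $(|A|,\Delta)$ is \emph{$(q_1,q_2)$-instance optimal of order $k$} with constant $C$ if
\[
\dist_{q_1}(\Delta(|Ax|),x)\le Ck^{1/q_1-1/q_2}\sigma_k(x)_{q_2}\qquad\text{for all }x\in\F^n .
\]
Our main object is the decoder
\[
\Delta_{p,\eta}(y)\in\mathop{\rm argmin}_{z\in\F^n}\{\|z\|_p:\ \||Az|-y\|_2\le\eta\},\qquad 0<p\le 1 .
\]
All statements about it apply to every minimizer.

For $\F=\R$, exact recovery \cite{VX} and instance optimality \cite{GWX} of $\Delta_{1,0}$ were derived from a restricted isometry condition on all submatrices with at least half of the rows. For complex Gaussian matrices, exact recovery of sparse signals was proved in \cite{XX21} for $p=1$, and in \cite{XZ} for $p\le1$ with $m\gtrsim k+pk\log(en/k)$. Sufficient conditions in terms of Gaussian widths appear in \cite{GF}.

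The work closest to ours is that of Xia and Xu \cite{XX}. Their main theorem gives $(p,p)$- and $(2,p)$-instance optimality over both fields if $x\mapsto|Ax|$ is bi-Lipschitz on $(r+4)k$-sparse vectors, with constants $L$ and $U$ such that
\begin{equation}\label{eq:old}
U/L<2^{1-1/p}(r/2)^{1/p-1/2}.
\end{equation}
They deduce that $Ck\log(en/k)$ Gaussian measurements suffice, with an unspecified constant $C$. With the same number of measurements they obtain $(2,2)$-instance optimality in probability, that is, for each fixed signal.

The program defining $\Delta_{p,\eta}$ is not convex. Chen and Maleki \cite{CM} recently gave an efficient algorithm for real Gaussian measurements. Up to logarithmic factors, it is $(2,1)$-instance optimal with $k^3$ measurements, and it handles one fixed signal with $k^2$ measurements.

\subsection{Our contribution}
We consider four questions left by these results.
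\begin{description}
\item[Question i] What is the largest condition number $U/L$ that guarantees instance optimality of $\Delta_{p,\eta}$?
\item[Question ii] How does the required number of Gaussian measurements depend on $p$?
\item[Question iii] What is the smallest $C$ for which $Ck\log(n/k)$ Gaussian measurements make $\Delta_{1,0}$ $(2,2)$-instance optimal in probability?
\item[Question iv] Can a tractable decoder be instance optimal for all signals with about $k^2$ Gaussian measurements?
\end{description}
Theorem \ref{th:main} weakens \eqref{eq:old} for every $p$, $r$ and $k$, and Theorem \ref{th:sharp} shows that the new condition is asymptotically optimal. Theorem \ref{th:gauss} answers Question ii. Theorem \ref{th:22} gives the phase transition for each individual sparse signal, and Corollary \ref{cor:22} then answers Question iii. Theorem \ref{th:convex} answers Question iv affirmatively. All results hold over both fields. We do not determine the sharp leading constant for the \emph{uniform} Gaussian guarantee.

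\subsection{Organization}
Section \ref{sec:results} states the results. Sections \ref{sec:main}--\ref{sec:convex} prove the five theorems in turn.

\section{Main Results}\label{sec:results}

\begin{defi}[\cite{XX}]
A matrix $A\in\F^{m\times n}$ is phaseless bi-Lipschitz on $\Sigma_s$ with constants $0<L\le U$ if
\[
L\dist(x,z)\le\||Ax|-|Az|\|_2\le U\dist(x,z)\qquad\text{for all }x,z\in\Sigma_s .
\]
\end{defi}

The critical condition number is given by the function
\[
\kappa_p(t):=\sqrt{\frac2p}\,\Big(\frac{2t}{2-p}\Big)^{1/p-1/2}.
\]
In particular, $\kappa_1(t)=2\sqrt t$.

\begin{theorem}\label{th:main}
Let $p\in(0,1]$, and let $k\ge1$ and $s\ge k+2$ be integers. Suppose that $A$ is phaseless bi-Lipschitz on $\Sigma_s$ with constants $L,U$, and that
\begin{equation}\label{eq:new}
\rho:=\frac{U/L}{\kappa_p((s-k-1)/k)}<1 .
\end{equation}
Put $C:=(8/(1-\rho^p))^{1/p}$. Then, for all $x\in\F^n$ and all $y$ with $\|y-|Ax|\|_2\le\eta$,
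\begin{align*}
\dist_p(\Delta_{p,\eta}(y),x)&\le C\big(\sigma_k(x)_p+k^{1/p-1/2}\eta/L\big),\\
\dist(\Delta_{p,\eta}(y),x)&\le C\big(k^{1/2-1/p}\sigma_k(x)_p+\eta/L\big).
\end{align*}
\end{theorem}
\begin{proof} See Section \ref{sec:main}. \end{proof}

\begin{remark}
For $s=\lfloor(r+4)k\rfloor$ we have $(s-k-1)/k\ge r$, and $\kappa_p(r)$ is at least $2\sqrt2$ times the right side of \eqref{eq:old}. For $p=1$, the order $(2(U/L)^2+4)k$ required in \cite{XX} is replaced by $(\frac14(U/L)^2+1)k+1$.
\end{remark}

No further constant factor can be gained.

\begin{theorem}\label{th:sharp}
For $p\in(0,1]$ and $\varepsilon>0$ there is $t_0$ with the following property. For all integers $k\ge1$, $s\ge t_0k$ and $n\ge3s$, there are $m$ and a matrix $A\in\F^{m\times n}$ that is phaseless bi-Lipschitz on $\Sigma_s$ with
\[
U/L\le(1+\varepsilon)\kappa_p(s/k),
\]
such that $|Az|=|Ax|$ and $\|z\|_p<\|x\|_p$ for some $x\in\Sigma_k$ and $z\in\F^n$. In particular, $\Delta_{p,0}$ does not recover $x$.
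\end{theorem}
\begin{proof} See Section \ref{sec:sharp}. \end{proof}

We turn to random matrices. Let $b:=\dim_\R\F$. A standard Gaussian variable $g\in\F$ has $b$ independent $\mathcal N(0,1/b)$ real coordinates. Standard Gaussian vectors and matrices have independent entries of this kind.

\begin{theorem}\label{th:gauss}
There is a universal constant $C_0$ such that the following holds for all $p\in(0,1]$ and $1\le k\le n$. If $A\in\F^{m\times n}$ is standard Gaussian and
\[
m\ge C_0\big(k+pk\log(en/k)\big),
\]
then with probability at least $1-2e^{-m}$ the pair $(|A|,\Delta_{p,0})$ is $(p,p)$- and $(2,p)$-instance optimal of order $k$ with constant $16^{1/p}$.
\end{theorem}
\begin{proof} See Section \ref{sec:gauss}. \end{proof}

\begin{remark}
For $2\le k\le n/4$ no matrix achieves a smaller order. Indeed, instance optimality forces $m\ge k$. It also makes every real $x\in\Sigma_k$ a minimizer of $\|z\|_p$ under the at most $2m$ real linear constraints $Az=Ax$. By \cite{FPRU}, this requires $m\gtrsim pk\log(en/k)$.
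\end{remark}

For Question iii, let $a\in\F^n$ be standard Gaussian and put
\[
d(x,z):=\big(\E(|a^*x|-|a^*z|)^2\big)^{1/2},\qquad
\mu:=(\E|g|)^2=\begin{cases}2/\pi,&\F=\R,\\ \pi/4,&\F=\CC.\end{cases}
\]
For a vector $x$ with support $S$, define
\[
\Gamma(x):=\sup_{z:\ d(x,z)>0}\frac{(\|x\|_1-\|z_S\|_1)_+^2}{d(x,z)^2}.
\]
Lemma \ref{lem:d} shows that $\|x\|_0\le\Gamma(x)\le\|x\|_0/(1-\mu^2)$.

\begin{theorem}\label{th:22}
For each $\varepsilon\in(0,1)$ there are $R,C,c>0$ with the following property. Let $k\geq 1$ and $n\ge Rk$, and let $A\in\F^{m\times n}$ be standard Gaussian. Fix $x_0\in\F^n$, let $x$ be a best $k$-term approximation of $x_0$, and put
\[
m^*:=\tfrac2b\max\{\Gamma(x),k\}\log(n/k).
\]
\begin{enumerate}[\rm(i)]
\item If $m\ge(1+\varepsilon)m^*$, then with probability at least $1-Ce^{-cm}$,
\[
\dist(\Delta_{1,\eta}(y),x_0)\le C\big(\sigma_k(x_0)_2+\eta/\sqrt m\big)
\]
for all $y$ and $\eta$ with $\|y-|Ax_0|\|_2\le\eta$.
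\item If $\|x_0\|_0=k\ge R$ and $m\le(1-\varepsilon)m^*$, then with probability at least $1-Ce^{-ck\log(n/k)}$ there is $z$ with $|Az|=|Ax_0|$ and $\|z\|_1<\|x_0\|_1$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{sec:22}. \end{proof}

\begin{corollary}\label{cor:22}
Let $k\to\infty$, $n/k\to\infty$ and $m/(k\log(n/k))\to\alpha$. Let $A\in\F^{m\times n}$ be standard Gaussian, and set
\[
\alpha_\R:=\frac{2\pi^2}{\pi^2-4}\approx3.363,\qquad \alpha_\CC:=\frac{16}{16-\pi^2}\approx2.610 .
\]
If $\alpha>\alpha_\F$, then for each fixed $x_0$ we have $\dist(\Delta_{1,0}(|Ax_0|),x_0)\le C_\alpha\sigma_k(x_0)_2$ with probability tending to one. If $\alpha<\alpha_\F$, then a fixed signal with $k$ nonzero entries of equal modulus is recovered with probability tending to zero.
\end{corollary}
\begin{proof}
We have $\alpha_\F=2/(b(1-\mu^2))$. Combine Theorem \ref{th:22} with Lemma \ref{lem:d}.
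\end{proof}

For Question iv we define a decoder $\Delta_{\rm cvx}$. Write $a_1^*,\dots,a_m^*$ for the rows of $A$, and let
\[
\mathcal K:=\Big\{X\in\F^{n\times n}:\ X\succeq0,\ \tr X=1,\ \sum_{j,l}|X_{jl}|\le2k\Big\}.
\]
Given $y=|Ax|$, put $I:=\{i:y_i\ge\|y\|_2/\sqrt m\}$. Let $\widehat X$ maximize $\sum_{i\in I}a_i^*Xa_i$ over $\mathcal K$, and let $u$ be a leading unit eigenvector of $\widehat X$. Then take
\begin{equation}\label{eq:cvx}
\Delta_{\rm cvx}(y)\in\mathop{\rm argmin}_{z\in\F^n}\Big\{\frac{\lambda_0}{\sqrt k}\|z\|_1-\operatorname{Re}\ip zu:\ |Az|\le y\Big\},
\end{equation}
where the inequality is entrywise. Thus the decoder solves one semidefinite program and one second-order cone program, both of polynomial size.

\begin{theorem}\label{th:convex}
There are universal constants $\lambda_0,C,c>0$ such that the following holds. If $A\in\F^{m\times n}$ is standard Gaussian, $1\le k\le n$ and $m\ge Ck^2\log(en)$, then with probability at least $1-Ce^{-cm}$ the pair $(|A|,\Delta_{\rm cvx})$ is $(1,1)$- and $(2,1)$-instance optimal of order $k$ with constant $C$.
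\end{theorem}
\begin{proof} See Section \ref{sec:convex}. \end{proof}

\begin{remark}
Both programs are of known types. The first is the sparse PCA relaxation of \cite{dA}, which was applied to phase retrieval in \cite{NWL}. The second is a sparse PhaseMax program, as in \cite{HV}. What is new is the guarantee for all $x\in\F^n$ simultaneously at this sample size.
\end{remark}

Besides $\||u|-|v|\|_2\le\|u-v\|_2$, Bernstein's inequality and volumetric bounds for nets, the proofs use two standard facts. First,
\begin{equation}\label{eq:lift}
\|xx^*-zz^*\|_F\ge\tfrac12\dist(x,z)(\|x\|_2+\|z\|_2),
\end{equation}
because the square of the left side is at least $\frac12\big((\|x\|_2^2+\|z\|_2^2)^2-4|\ip xz|^2\big)$. Second, a real $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:conc}
\operatorname{Var}f\le1,\qquad \E e^{t(f-\E f)}\le e^{t^2/(2b)},\qquad \PP(f>M+t)\le e^{-bt^2/2}
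\end{equation}
for $t>0$, where $M$ is its mean or its median. The letters $C,c$ denote positive constants that may change from line to line.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We replace the decomposition of the tail into blocks by a single sparse approximant. It is supplied by the next lemma, which is proved at the end of the section.

\begin{lem}\label{lem:sparse}
Let $\ell\ge1$ be an integer, and let $B$ be a matrix with $\|Bw\|_2\le U\|w\|_2$ for all $w\in\Sigma_{\ell+1}$. For every $v\in\F^n$ there is $w\in\Sigma_{\ell+1}$ with $\supp w\subset\supp v$ and
\[
\|B(v-w)\|_2\le U\|v\|_p/\kappa_p(\ell).
\]
\end{lem}

Averaging over sparse vectors goes back to Maurey and underlies the sharp linear results of \cite{CZ,ZL}. The constant is the one in the sharp bound for $\sigma_\ell(v)_2$ in terms of $\|v\|_p$ \cite[Theorem 2.5]{FR}.

\begin{proof}[Proof of Theorem \ref{th:main}]
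Let $T$ index the $k$ largest entries of $x$. Put $\sigma:=\sigma_k(x)_p$, $K:=k^{1/p-1/2}$ and $\ell:=s-k-1$, so that $U/\kappa_p(\ell)=L\rho/K$. Let $z$ be $\Delta_{p,\eta}(y)$ multiplied by a phase such that $\ip{z_T}{x_T}\ge0$. Set
\[
h:=z_T-x_T,\qquad M:=(\|h\|_p^p+2\sigma^p)^{1/p}.
\]
Since $x$ is feasible, $\||Az|-|Ax|\|_2\le2\eta$ and $\|z\|_p\le\|x\|_p$. The latter gives $\|z_{T^c}\|_p^p\le\|h\|_p^p+\sigma^p$, and hence
\begin{equation}\label{eq:cone}
\|z_{T^c}\|_p+\|x_{T^c}\|_p\le M,\qquad \|z-x\|_p^p\le2M^p .
\end{equation}

\textbf{Step 1: Bound the $\ell_p$ error.}
The upper Lipschitz bound, with one vector equal to $0$, allows us to apply Lemma \ref{lem:sparse} to $A$. Let $w$ and $w'$ be the approximants of $z_{T^c}$ and $x_{T^c}$. Both $z_T+w$ and $x_T+w'$ lie in $\Sigma_s$, so
\begin{equation}\label{eq:tri}
L\dist(z_T+w,x_T+w')\le2\eta+\|A(z_{T^c}-w)\|_2+\|A(x_{T^c}-w')\|_2 .
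\end{equation}
The left side is at least $L\dist(z_T,x_T)=L\|h\|_2$. The right side is at most $2\eta+L\rho M/K$. Therefore $\|h\|_p\le K\|h\|_2\le\rho M+2K\eta/L$, and
\[
(1-\rho^p)M^p\le2\sigma^p+2(K\eta/L)^p\le2^{2-p}(\sigma+K\eta/L)^p .
\]
It follows that
\begin{equation}\label{eq:M}
2M\le\big(4/(1-\rho^p)\big)^{1/p}(\sigma+K\eta/L).
\end{equation}
With \eqref{eq:cone}, this proves the first estimate.

\textbf{Step 2: Bound the $\ell_2$ error.}
Now apply Lemma \ref{lem:sparse} to the map $v\mapsto(Av/L,v)$, whose norm on $\Sigma_{\ell+1}$ is at most $\sqrt2\,U/L$. It gives approximants with
\[
\|A(v-w)\|_2/L+\|v-w\|_2\le2\rho\|v\|_p/K .
\]
Use these for $v=z_{T^c}$ and $v=x_{T^c}$ in \eqref{eq:tri}. The triangle inequality and \eqref{eq:cone} yield $\dist(z,x)\le2\eta/L+2M/K$. The second estimate now follows from \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
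Normalize $v\neq 0$ so that the numbers $q_j:=|v_j|^p$ have sum $\ell$. Put
\[
\theta:=\max_{0\le q\le1}(1-q)q^{2/p-1}=\tfrac p2\big(1-\tfrac p2\big)^{2/p-1}.
\]
The assertion becomes $\|B(v-w)\|_2^2\le U^2\theta\ell$. Let
\[
H:=\{j:q_j\ge\tfrac12\},\quad G:=\{j:0<q_j<\tfrac12\},\quad \alpha:=\sum_{j\in H}\min\{q_j,1\},\quad\beta:=\sum_{j\in G}q_j .
\]
Choose independent random sets $I\subset H$ and $J\subset G$ that contain each eligible $j$ with probability $\min\{q_j,1\}$, and satisfy $\lfloor\alpha\rfloor\le\#I\le\lceil\alpha\rceil$ and $\#J\le\lceil\beta\rceil$. To obtain such a set, place half-open intervals of the prescribed lengths end to end, and select those that meet a uniformly shifted copy of $\mathbb Z$. Define
\[
W:=\sum_{j\in J}\frac{v_j}{2q_j}\mathbf e_j,\qquad w:=v_I+W,\qquad w^\dagger:=v_{H\setminus I}+W ,
\]
where the $\mathbf e_j$ are the coordinate vectors. As $\#H\le2\alpha$, we have $\#(H\setminus I)\le\lceil\#H-\alpha\rceil\le\lceil\alpha\rceil$. Also $\lceil\alpha\rceil+\lceil\beta\rceil\le\ell+1$. So both $w$ and $w^\dagger$ belong to $\Sigma_{\ell+1}$.

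Since $\E W=v_G/2$, the vectors $v-w=v_{H\setminus I}+v_G-W$ and $w^\dagger$ have the same mean given $I$, and their deviations from that mean are opposite. Consequently
\[
\E\|B(v-w)\|_2^2=\E\|Bw^\dagger\|_2^2\le U^2\Big(\sum_{j\in H}(1-q_j)_+q_j^{2/p}+\sum_{j\in G}\tfrac14q_j^{2/p-1}\Big).
\]
Each term is at most $\theta q_j$. For $j\in H$ this is the definition of $\theta$. For $j\in G$ it follows from $\frac14q_j^{2/p-2}\le2^{-2/p}\le\theta$. The expectation is thus at most $U^2\theta\ell$, and some realization of $w$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

The two signals will be flat vectors with disjoint supports, as in the linear examples of \cite{DG,CZ}. The difficulty is to make them indistinguishable while keeping the optimal lower Lipschitz bound for all sparse pairs. We achieve this by perturbing the rows at many separated scales.

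\begin{proof}[Proof of Theorem \ref{th:sharp}]
Constants $C,c$ in this proof depend only on $p$.

\textbf{Step 1: Construct random rows.}
Let $N:=\lceil2s/(2-p)\rceil\le2s$ and $\gamma:=(k/(N+1))^{1/p-1/2}$. Note that $\gamma\to0$ as $s/k\to\infty$. Take disjoint index sets $S_1,S_2$ of sizes $k,N$, and let $u_1,u_2$ be their indicator vectors, normalized in $\ell_2$. Then $\|\gamma u_2\|_p<\|u_1\|_p$. Write each $v\in\F^n$ as
\[
v=\alpha u_1+y,\qquad y=\zeta u_2+q,\qquad q\perp u_1,u_2 ,
\]
and use primes for the components of a second vector $v'$. A vector $v\in\Sigma_s$ vanishes on at least $N-s\ge pN/2$ indices of $S_2$, and there $q_j=-\zeta/\sqrt N$. Hence
\begin{equation}\label{eq:zeta}
|\zeta|\le\sqrt{2/p}\,\|q\|_2\qquad(v\in\Sigma_s).
\end{equation}

Let $g\in\F^n$ be standard Gaussian, let $\omega$ be uniform on the unimodular scalars of $\F$, and let $j$ be uniform on $S_2$, all independent. For an integer $J\geq 2$ and $\theta\in(0,1)$, define linear forms
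\[
f_0(v):=\zeta+\gamma\omega\alpha+g^*q,\qquad f_i(v):=\sqrt N v_j+\gamma\omega\alpha+\theta^{2i}g^*q\quad(1\le i\le J).
\]
Every realization satisfies $|f_i(u_1)|=|f_i(\gamma u_2)|=\gamma$ for $0\le i\le J$. For $v,v'\in\Sigma_s$ put
\[
D_i:=\big\||f_i(v)|-|f_i(v')|\big\|_{L^2},\qquad D^2:=\frac1J\sum_{i=0}^JD_i^2 .
\]
The three summands of each $f_i$ are orthogonal in $L^2$, so $\E|f_i(v)|^2\le(1+\theta)\|v\|_2^2$ for all $v\in\F^n$. Thus
\begin{equation}\label{eq:Dup}
D^2\le(1+1/J)(1+\theta)\dist(v,v')^2 .
\end{equation}

\textbf{Step 2: Derive a rough lower bound from $f_0$.}
Let $\tilde v:=(\zeta,\gamma\alpha,q)\in\F^{n+2}$. We claim that
\begin{equation}\label{eq:D0}
D_0\ge c\dist(\tilde v,\tilde v').
\end{equation}
Put $X:=\tilde v\tilde v^*-\tilde v'\tilde v'^*$, $\xi:=(1,\bar\omega,g)$ and $Y:=\xi^*X\xi=|f_0(v)|^2-|f_0(v')|^2$. Expand $Y$ in the functions $1$, $|\xi_l|^2-1$ for $l\ge3$, and $\bar\xi_l\xi_{l'}$ for $l\ne l'$. These are orthogonal, once equal products are collected in the real case. We obtain
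\[
\E Y^2\ge(\tr X)^2+\sum_{(l,l')\ne(1,1),(2,2)}|X_{ll'}|^2 .
\]
By the reverse triangle inequality, both $|\zeta|\|q\|_2-|\zeta'|\|q'\|_2$ and $\|q\|_2^2-\|q'\|_2^2$ have modulus at most $\|Y\|_{L^2}$. The function $(t_1,t_2)\mapsto t_1^2/t_2$ is Lipschitz on the cone $0\le t_1\le\sqrt{2/p}\,t_2$. So \eqref{eq:zeta} gives $|X_{11}|=\big||\zeta|^2-|\zeta'|^2\big|\le C\|Y\|_{L^2}$. The trace then controls $X_{22}$, and $\|X\|_F\le C\|Y\|_{L^2}$.

Since $X$ has rank at most two and $\|\xi^*w\|_{L^8}\le C\|w\|_2$ for all $w$, we also have $\|Y\|_{L^4}\le C\|X\|_F$. For $X\neq0$, the H\"older and Cauchy--Schwarz inequalities give
\[
c\|X\|_F\le\|Y\|_{L^2}^3/\|Y\|_{L^4}^2\le\|Y\|_{L^1}\le D_0(\|\tilde v\|_2+\|\tilde v'\|_2).
\]
Now \eqref{eq:D0} follows from \eqref{eq:lift}.

\textbf{Step 3: Derive the sharp lower bound.}
We show that, if $\dist(v,v')=1$ and $\gamma$ is small in terms of $p,J,\theta$, then
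\begin{equation}\label{eq:Dlow}
D\ge\gamma\sqrt{1-1/J}\,\big(\sqrt{p/2}-C\sqrt J\,\theta^{1/4}-O(\gamma)\big).
\end{equation}
The constants in $O(\gamma)$ depend only on $p,J,\theta$. We may assume $D\le\gamma$ and $|\alpha|\ge|\alpha'|$. By \eqref{eq:D0}, after multiplying $v'$ by a phase,
\begin{equation}\label{eq:close}
|\alpha-\alpha'|\le M,\qquad\|y-y'\|_2\le M\gamma,\qquad M:=C\sqrt J .
\end{equation}
In particular $|\alpha-\alpha'|\ge1-M\gamma$, so $\alpha\ne0$.

Put $Z:=\sqrt Nv_j$, $Z':=\sqrt Nv_j'$ and $\sigma_i:=\theta^{2i}\|q\|_2$. Then $\|Z-Z'\|_{L^2}\le M\gamma$. Replacing $g^*q'$ by $g^*q$ in $f_i(v')$ shows that $D_i\ge\widetilde D_i-\theta M\gamma$ for $i\ge1$, where
\[
\widetilde D_i:=\big\||Z+\gamma\omega\alpha+\sigma_iG|-|Z'+\gamma\omega\alpha'+\sigma_iG|\big\|_{L^2}
\]
and $G$ is an independent standard Gaussian scalar. Consecutive $\sigma_i$ differ by the factor $\theta^2$. So all indices $i\ge1$, with at most one exception, fall under one of two cases.

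\textbf{Case 1: $\sigma_i\le\theta\gamma|\alpha|$.}
By \eqref{eq:zeta}, $\|y\|_2\le O(\gamma)|\alpha|$. Choose a unimodular $\nu$ with $|\nu\alpha-\alpha'|=|\alpha|-|\alpha'|$. Then $|\nu-1||\alpha|\le2M$ by \eqref{eq:close}, and
\[
1\le\|\nu v-v'\|_2\le|\alpha|-|\alpha'|+|\nu-1|\|y\|_2+M\gamma\le|\alpha|-|\alpha'|+O(\gamma).
\]
The event $Z'=0$ has probability at least $p/2$. Condition on a value of $j$ in this event and use the reverse triangle inequality in $L^2$. This gives
\[
\widetilde D_i\ge\sqrt{\frac p2}\Big(\sqrt{\gamma^2|\alpha|^2+\sigma_i^2}-\sqrt{\gamma^2|\alpha'|^2+\sigma_i^2}\Big)\ge\gamma\sqrt{\frac p2}\,\frac{1-O(\gamma)}{1+2\theta}.
\]

\textbf{Case 2: $\gamma|\alpha|\le\theta\sigma_i$.}
For scalars $u,w$ let $H(u,w):=\frac12(|u+w|-|u-w|)$. Taking the odd part in $\omega$ gives
\[
\widetilde D_i\ge\|H(Z+\sigma_iG,\gamma\omega\alpha)-H(Z'+\sigma_iG,\gamma\omega\alpha')\|_{L^2}.
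\]
Write $\sgn u:=u/|u|$ and $\chi(u):=2\min\{1,\theta\sigma_i/|u|\}$. For $|w|\le\theta\sigma_i$ we have $|\sgn(u\pm w)-\sgn u|\le\chi(u)$. Hence the real gradients of $H$ satisfy
\[
|\nabla_uH|\le\chi(u),\qquad|\nabla_wH-\sgn u|\le\chi(u).
\]
For every $z\in\F$,
\[
\E\chi(z+\sigma_iG)^2\le4\PP(|z/\sigma_i+G|\le\sqrt\theta)+4\theta\le C\sqrt\theta .
\]
Integrate $\nabla_wH$ along the segment from $\gamma\omega\alpha$ to $\gamma\omega\alpha'$, and then $\nabla_uH$ along the segment from $Z+\sigma_iG$ to $Z'+\sigma_iG$. Minkowski's inequality and \eqref{eq:close} yield
\[
\widetilde D_i\ge\gamma\big\|\operatorname{Re}\big(\overline{\sgn(Z+\sigma_iG)}\,\omega(\alpha-\alpha')\big)\big\|_{L^2}-C\theta^{1/4}M\gamma .
\]
The norm on the right equals $|\alpha-\alpha'|/\sqrt b$, which is at least $\sqrt{p/2}\,(1-M\gamma)$.

Summing over the at least $J-1$ indices covered by the two cases proves \eqref{eq:Dlow}.

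\textbf{Step 4: Pass to a finite matrix.}
As $s/k\to\infty$, the ratio of $\sqrt{2/p}/\gamma$ to $\kappa_p(s/k)$ tends to one. Choose $J$ large, then $\theta$ small, then $t_0$ large. By \eqref{eq:Dup} and \eqref{eq:Dlow}, the supremum of $D/\dist(v,v')$ over inequivalent pairs in $\Sigma_s$ is then at most $(1+\varepsilon/2)\kappa_p(s/k)$ times its infimum.

Take $m_0$ independent copies of $(f_0,\dots,f_J)$, divided by $\sqrt{Jm_0}$, as the rows of $A$. The functions
\[
f\mapsto(|f(v)|-|f(v')|)^2/\|v-v'\|_2^2,\qquad v\ne v',
\]
form a semialgebraic family, hence a VC-subgraph class, with integrable envelope $\|f\|^2$. Such a class obeys the uniform law of large numbers \cite[Theorems 2.4.3 and 2.6.7]{vdVW}. So for large $m_0$ some realization has $U/L\le(1+\varepsilon)\kappa_p(s/k)$. The vectors $x=u_1$ and $z=\gamma u_2$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{th:gauss}}\label{sec:gauss}

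When $m\ll k\log(en/k)$ the condition number need not be bounded. The following small-ball estimate shows that it grows slowly enough for Theorem \ref{th:main}. For bounded $\lambda$, the lower bound is known from \cite{XX21}.

\begin{lem}\label{lem:small}
Let $A$ be standard Gaussian, $k\le n$, $s\ge k$ and $m\ge40s$. Put $\lambda:=1+s\log(en/k)/m$. With probability at least $1-2e^{-m}$, all $x,z\in\Sigma_s$ satisfy $\|A(x-z)\|_2\le C\sqrt{\lambda m}\,\|x-z\|_2$ and
\[
\big\||Ax|^2-|Az|^2\big\|_1\ge e^{-C\lambda}m\dist(x,z)(\|x\|_2+\|z\|_2),
\]
where $C$ is universal.
\end{lem}
\begin{proof}
There are at most $e^{2\lambda m}$ index sets $T$ of size $\min\{2s,n\}$. Each column submatrix has $\E\|A_T\|\le C\sqrt m$. By \eqref{eq:conc}, with probability at least $1-e^{-m}$ all of them have norm at most $U:=C\sqrt{\lambda m}$.

Let $\mathcal M_T$ be the set of Hermitian matrices of rank at most two and unit Frobenius norm that are supported on $T\times T$. Put $Q(X):=\sum_i|a_i^*Xa_i|$. For $X\in\mathcal M_T$, the variable $a_i^*Xa_i$ has the law of $t_1|g_1|^2+t_2|g_2|^2$, with independent standard Gaussians $g_1,g_2$ and $|t_1|\ge1/\sqrt2$. Conditioning on $g_2$ gives $\PP(|a_i^*Xa_i|\le t)\le C\sqrt t$ for all $t>0$. Therefore $\E e^{-|a_i^*Xa_i|/\theta}\le C\sqrt\theta$ for $\theta\in(0,1)$, and
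\[
\PP(Q(X)\le2\theta m)\le(C\sqrt\theta)^m .
\]
When $\|A_T\|\le U$, the function $Q$ is $2U^2$-Lipschitz on $\mathcal M_T$, since differences have rank at most four. Discretizing the two eigenvalues and eigenvectors gives a net of $\mathcal M_T$ of mesh $\theta m/(2U^2)$ and size at most $(C\lambda/\theta)^{10s}$. The probability that $Q\le2\theta m$ at some point of one of these nets is at most
\[
e^{2\lambda m}(C\lambda/\theta)^{m/4}(C\sqrt\theta)^m .
\]
This is at most $e^{-m}$ if $\theta=e^{-C'\lambda}$ with $C'$ large. Outside the two exceptional events, $Q\ge\theta m$ on every $\mathcal M_T$. Apply \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
On the event of Lemma \ref{lem:small}, the Cauchy--Schwarz inequality gives
\[
\big\||Ax|^2-|Az|^2\big\|_1\le C\sqrt{\lambda m}\,(\|x\|_2+\|z\|_2)\,\||Ax|-|Az|\|_2\qquad(x,z\in\Sigma_s).
\]
So $A$ is phaseless bi-Lipschitz on $\Sigma_s$ with $U/L\le e^{C_1\lambda}$, where $C_1$ is universal. Take $t:=\lceil4e^{4C_1}\rceil$, $s:=(t+2)k$ and $C_0:=40(t+2)$. Then $m\ge40s$ and $\lambda\le2/p$. Since $\kappa_p(t)\ge t^{1/(2p)}$, the number $\rho$ in \eqref{eq:new} satisfies $\rho^p\le e^{2C_1}/\sqrt t\le1/2$. Theorem \ref{th:main} gives the result.
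\end{proof}

\section{Proof of Theorem \ref{th:22}}\label{sec:22}

We need three auxiliary results, whose proofs follow that of the theorem. The first describes $d$ and $\Gamma$. Its first assertion corresponds to the Gaussian condition number computed in \cite{XXX}.

\begin{lem}\label{lem:d}
We have $\sqrt{1-\mu}\,\dist\le d\le\dist$, and in particular $\dist\le3d$. If $\|x\|_0=k<n$, then $k\le\Gamma(x)\le k/(1-\mu^2)$. The upper bound is attained when the nonzero entries of $x$ have equal modulus.
\end{lem}

The second is the quotient property of Gaussian matrices (see \cite{W}), with its exact constant.

\begin{lem}\label{lem:quot}
For $\delta\in(0,1)$ there is $\Lambda_0$ such that the following holds with probability at least $1-2e^{-m}$ when $\Lambda:=\log(n/m)\ge\Lambda_0$. Every $w\in\F^m$ equals $Au$ for some $u$ with $\sqrt{2\Lambda/b}\,\|u\|_1\le(1+\delta)\|w\|_2$.
\end{lem}

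Thus a residual $w$ can be removed at an $\ell_1$ cost of about $\|w\|_2/\sqrt{2\Lambda/b}$. The third result says that the freedom to choose the phases offers no cheaper way.

\begin{prop}\label{prop:low}
For $\delta\in(0,1)$ there are $\Lambda_0,C,c>0$ with the following property. Let $\Lambda\ge\Lambda_0$, $k\ge1$, $k\Lambda\le m$ and $n\le me^\Lambda$. Fix $x\in\Sigma_k$ with support $S$. With probability at least $1-Ce^{-cm}$, all $h\in\F^n$ satisfy
\[
\||A(x+h)|-|Ax|\|_2\ge\sqrt m\big(d(x,x+h)-\delta\|h\|_2\big)-(1+\delta)\sqrt{2\Lambda/b}\,\|h_{S^c}\|_1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:22}]
Let $\delta$ be small in terms of $\varepsilon$, and let $\Lambda_0\geq 1$ serve for both Lemma \ref{lem:quot} and Proposition \ref{prop:low}. Take $R\ge e^{\Lambda_0}$ large. Write $S:=\supp x$ and $\Gamma:=\max\{\Gamma(x),k\}$.

\textbf{Part (i).}
Put $\Lambda:=\max\{\Lambda_0,\log(n/m)\}$ and $\tau:=\sqrt{2\Lambda/b}$. Since $m\ge k\log(n/k)$, we have $\Lambda\le\log(n/k)$. So Proposition \ref{prop:low} applies, and $\tau\sqrt\Gamma\le\sqrt{m/(1+\varepsilon)}$.

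Let $v:=x_0-x$. With probability at least $1-Ce^{-cm}$ we have $\|Av\|_2\le2\sqrt m\|v\|_2$, and there is $u$ with
\[
Au=Av,\qquad\tau\|u\|_1\le C\sqrt m\,\|v\|_2 .
\]
If $\Lambda>\Lambda_0$, this follows from Lemma \ref{lem:quot}. Otherwise $n\le me^{\Lambda_0}$, and we take $u=v$.

Let $z$ be $\Delta_{1,\eta}(y)$ multiplied by a phase such that $\|z-x\|_2=\dist(z,x)$. Since $x+u$ is feasible,
\[
\|z_{S^c}\|_1\le\|x\|_1-\|z_S\|_1+\|u\|_1\le\sqrt\Gamma\,d(x,z)+\|u\|_1 .
\]
Also $\||Az|-|Ax|\|_2\le2\eta+\|Av\|_2$. Proposition \ref{prop:low}, with $h=z-x$, now gives
\[
\Big(1-3\delta-\frac{1+\delta}{\sqrt{1+\varepsilon}}\Big)\sqrt m\,d(x,z)\le2\eta+C\sqrt m\,\|v\|_2 .
\]
The bracket is positive for small $\delta$. As $\dist(z,x_0)\le3d(x,z)+\|v\|_2$ and $\|v\|_2=\sigma_k(x_0)_2$, part (i) follows.

\textbf{Part (ii).}
Here $x=x_0$ and $\Gamma=\Gamma(x)$. Deleting rows preserves the conclusion, so assume $m=\lfloor(1-\varepsilon)m^*\rfloor$. Then $ck\log(n/k)\le m\le4k\log(n/k)$. For large $R$ it follows that $\log(n/m)\ge(1-\delta)\log(n/k)\geq\Lambda_0$.

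Fix a deterministic $z$ such that $d_0:=d(x,z)>0$ and $\|x\|_1-\|z_S\|_1\ge(1-\delta)\sqrt\Gamma d_0$. By rotation invariance, replacing $z_{S^c}$ by a $1$-sparse vector on $S^c$ of the same Euclidean norm leaves $d_0$ unchanged. After this replacement, and because $\Gamma\ge R$,
\[
\|z_{S^c}\|_1\le\dist(x,z)\le3d_0\le\delta\sqrt\Gamma d_0 .
\]
The variable $|a^*x|-|a^*z|$ has subgaussian norm at most $Cd_0$. By Bernstein's inequality, $\||Ax|-|Az|\|_2\le(1+\delta)\sqrt m\,d_0$ with probability at least $1-2e^{-cm}$.

Let $w_i$ be $|a_i^*x|-|a_i^*z|$ times the phase of $a_i^*z$, where $0$ has phase $1$. Lemma \ref{lem:quot} gives $u$ with $Au=w$. Then $|A(z+u)|=|Ax|$ and, for small $\delta$,
\[
\|u\|_1\le(1+\delta)^2\sqrt{\frac{1-\varepsilon}{1-\delta}}\,\sqrt\Gamma d_0<(1-2\delta)\sqrt\Gamma d_0\le\|x\|_1-\|z\|_1 .
\]
Hence $\|z+u\|_1<\|x\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:d}]
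The case $x=0$ is trivial, so let $\|x\|_2=1$, $\|z\|_2=r$ and $|\ip xz|=rt$ with $t\in[0,1]$. Then $d(x,z)^2=1+r^2-2r\varphi(t)$, where $\varphi(t)=\E|g||g'|$ for standard Gaussians with correlation $t$. The Hermite expansion of the even function $|\cdot|$ on $\R^b$ gives $\varphi(t)=\sum_{j\ge0}c_jt^{2j}$, with $c_j\ge0$, $c_0=\mu$ and $\sum_jc_j=1$. Together with $\varphi(t)\ge|\E\bar gg'|$, this shows that
\[
t\le\varphi(t)\le\mu+(1-\mu)t,\qquad\varphi(t)^2\le\mu^2+(1-\mu^2)t^2 .
\]
The first pair of inequalities gives the comparison of $d^2$ with $\dist^2=1+r^2-2rt$. Moreover,
\begin{align*}
d(x,z)^2=1-\varphi^2+(\varphi-r)^2&\ge(1-\mu^2)\big(1-t^2+(t-r)_+^2\big)\\
&=(1-\mu^2)\min_{|c|\le1}\|x-cz\|_2^2 .
\end{align*}
For $|c|\le1$ we have $\|x\|_1-\|z_S\|_1\le\|x-cz_S\|_1\le\sqrt k\|x-cz\|_2$. Hence $\Gamma(x)\le k/(1-\mu^2)$. If the nonzero entries have equal modulus, any $z$ supported on $S^c$ with $r=\mu$ gives equality. Finally, reducing the modulus of each nonzero entry of $x$ by the same small amount shows that $\Gamma(x)\ge k$.
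\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quot}]
Let $\tau:=\sqrt{2\Lambda/b}$. By duality it suffices to show that $\|A^*w\|_\infty\ge\tau/(1+\delta)$ for all unit vectors $w$. For large $\Lambda$, the Gaussian tail $q:=\PP(|g|\ge(1-\delta/3)\tau)$ is at least $e^{-(1-\delta/3)\Lambda}$, so $nq\ge me^{\delta\Lambda/3}$. Take a net of the unit sphere of $\F^m$ of mesh $m/n$ and size at most $(3e^\Lambda)^{2m}$. By Chernoff's bound, with probability at least
\[
1-(3e^\Lambda)^{2m}e^{-nq/8}\ge1-e^{-m},
\]
the vector $A^*w'$ has more than $m$ entries of modulus at least $(1-\delta/3)\tau$ for each net point $w'$. Also $\|A\|\le C\sqrt n$ with probability at least $1-e^{-m}$. If $w'$ is the net point nearest to $w$, then $\|A^*(w-w')\|_2^2\le C^2m^2/n\le m$. So one of the large entries changes by less than $1$, and $\|A^*w\|_\infty\ge(1-\delta/3)\tau-1\ge\tau/(1+\delta)$.
\end{proof}

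The exact constant in Proposition \ref{prop:low} comes from the next lemma. It plays the role that Gordon's comparison inequality usually has in real problems, and it holds over both fields. Its proof is a first moment bound along a tree, of the kind used for branching random walks and Derrida's generalized random energy model.

\begin{lem}\label{lem:tree}
Let $F:\F^m\to\R$ be $1$-Lipschitz and let $\beta\in\F^\ell$. Let $B_1,\dots,B_\ell$ be index sets of size at most $N$, and let $g,A_1,A_2,\dots$ be independent standard Gaussian vectors in $\F^m$. For $t>0$, with probability at least $1-e^{-t^2/2}$, all choices of distinct indices $j_i\in B_i$ satisfy
\[
F\Big(\sum_{i=1}^\ell\beta_iA_{j_i}\Big)\ge\E F(\|\beta\|_2g)-\sqrt{\tfrac2b\log(4N)}\,\|\beta\|_1-t\|\beta\|_2 .
\]
\end{lem}
\begin{proof}
Discard the zero coefficients and reorder so that $|\beta_1|\ge\dots\ge|\beta_\ell|>\beta_{\ell+1}:=0$. Put $\tau_0:=\sqrt{(2/b)\log(4N)}$. For a given choice of indices, let $\delta_1,\dots,\delta_\ell$ be the martingale differences of $-F(\sum_i\beta_iA_{j_i})$ as $A_{j_1},A_{j_2},\dots$ are revealed. The random variable $\delta_i$ is the same for all choices that begin with $(j_1,\dots,j_i)$. Given the earlier vectors, it is a centered $|\beta_i|$-Lipschitz function of $A_{j_i}$. By \eqref{eq:conc}, the sum $Y_i:=\sum_{l\le i}\delta_l/|\beta_l|$ satisfies
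\[
\PP(Y_i>i\tau_0)\le e^{-bi\tau_0^2/2}=(4N)^{-i}.
\]
There are at most $N^i$ initial segments of length $i$. So with probability at least $2/3$ we have $Y_i\le i\tau_0$ for all $i$ and all choices. Summation by parts then gives
\[
\sum_i\delta_i=\sum_i(|\beta_i|-|\beta_{i+1}|)Y_i\le\tau_0\|\beta\|_1 .
\]
Thus the maximum over all choices of $\E F(\|\beta\|_2g)-F(\sum_i\beta_iA_{j_i})$ has median at most $\tau_0\|\beta\|_1$. Because the indices are distinct, this maximum is a $\|\beta\|_2$-Lipschitz function of $(A_j)_j$. Apply \eqref{eq:conc} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
It suffices to prove the statement with $6\delta$ in place of $\delta$. Below, $o(1)$ tends to zero as $\Lambda\to\infty$, uniformly in $m,n,k,x$. Recall that $m\ge\Lambda$. Put
\[
\tau:=\sqrt{2\Lambda/b},\quad\ell:=\lceil m\Lambda^{-1/4}\rceil,\quad\ell':=\lceil m\Lambda^{-1/2}\rceil,\quad N:=\lceil\Lambda^{1/4}e^\Lambda\rceil .
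\]
Since $\ell N\ge n$, we may append Gaussian columns and assume that $S^c$ consists of $\ell$ blocks of size $N$. For $j\in\{\ell,\ell'\}$, a union bound and \eqref{eq:conc} show that, with probability at least $1-e^{-m}$,
\begin{equation}\label{eq:op}
\max_{T\subset S^c,\ \#T\le j}\|A_{S\cup T}\|\le C\sqrt m+\sqrt{\tfrac2bj\log(e\ell N/j)}=(1+o(1))\tau\sqrt j .
\end{equation}

\textbf{Step 1: Treat one direction at all scales.}
For a unit vector $h$ and $w\in\F^m$, define
\[
F_h(w):=\inf_{r>0}\frac1r\Big(\||Ax+rw|-|Ax|\|_2-\sqrt m\,d(x,x+rh)\Big).
\]
This function is finite, $1$-Lipschitz in $w$ and $\sqrt m$-Lipschitz in $h$. We claim that, for fixed $h$,
\begin{equation}\label{eq:one}
\PP\big(F_h(Ah)<-4\delta\sqrt m\big)\le Ce^{-cm}.
\end{equation}
Let $\phi_r(a):=(|a^*x+ra^*h|-|a^*x|)/r$, so that $\|\phi_r\|_{L^2}=d(x,x+rh)/r$. By convexity, $\phi_r$ is nondecreasing in $r$. It satisfies $|\phi_r|\le|a^*h|$ and extends continuously to $r\in[0,\infty]$. Choose $0=r_0<\dots<r_J=\infty$, with $J\le4\delta^{-2}+1$, so that the increments of $\E(|a^*h|\phi_r)$ are at most $\delta^2/2$. Then $\|\phi_{r_{i+1}}-\phi_{r_i}\|_{L^2}\le\delta$.

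By Bernstein's inequality, with probability at least $1-Ce^{-cm}$ the empirical $L^2$ norms, over the rows of $A$, of all $\phi_{r_i}$ and $\phi_{r_{i+1}}-\phi_{r_i}$ are within $\delta$ of the true norms. For $r\in[r_i,r_{i+1}]$, monotonicity shows that the empirical norm of $\phi_r$ is at least $\|\phi_{r_i}\|_{L^2}-3\delta\ge\|\phi_r\|_{L^2}-4\delta$. This proves \eqref{eq:one}.

\textbf{Step 2: Treat all $h$ with $\|h_{S^c}\|_0\le\ell$.}
A unit vector of this kind can be written as $h=v+\sum_{i\le\ell}\beta_i\mathbf e_{j_i}$, where $v$ is supported on $S$ and the $j_i\in S^c$ are distinct and listed in the order of their blocks. There are at most $4^\ell$ possible sequences of blocks. Take a net of mesh $1/\Lambda$ for the unit vectors $(v,\beta)$. The number of pairs consisting of a block sequence and a net point is at most
\[
4^\ell(3\Lambda)^{2(k+\ell)}=e^{o(1)m}.
\]
Fix such a pair and condition on $A_S$. The function $F_h$ and the number $E:=\E(F_h(Ah)\mid A_S)$ are then fixed, and do not depend on the indices $j_i$. The conditional variance is at most $1$, so $F_h(Ah)\le E+2$ with conditional probability at least $3/4$. By \eqref{eq:one},
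\[
\PP(E<-4\delta\sqrt m-2)\le\tfrac43Ce^{-cm}.
\]
Apply Lemma \ref{lem:tree} conditionally to $w\mapsto F_h(Av+w)$, with $t=\delta\sqrt m$, and take a union bound over the pairs. With probability at least $1-Ce^{-cm}$, every $h$ whose coefficients lie in the net satisfies
\[
F_h(Ah)\ge-5\delta\sqrt m-2-(1+o(1))\tau\|h_{S^c}\|_1 .
\]
By \eqref{eq:op}, passing from a net point to an arbitrary $(v,\beta)$ changes each side by at most $C(\sqrt m+\tau\sqrt\ell)/\Lambda=o(1)\sqrt m$. By the definition of $F_h$, every $h$ with $\|h_{S^c}\|_0\le\ell$, of any norm, therefore satisfies
\begin{equation}\label{eq:head}
\||A(x+h)|-|Ax|\|_2\ge\sqrt m\big(d(x,x+h)-6\delta\|h\|_2\big)-(1+o(1))\tau\|h_{S^c}\|_1 .
\end{equation}

\textbf{Step 3: Add the small entries.}
Write a general $h$ as $h'+u$, where $h'$ keeps the entries on $S$ and the $\ell$ largest entries on $S^c$. Then $\|u\|_\infty\le\|h_{S^c}\|_1/\ell$. Split $u$ into groups $T_i$ of $\ell'$ entries, in decreasing order of modulus. Since $\ell'/\ell=o(1)$,
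\[
\sqrt{\ell'}\sum_i\|u_{T_i}\|_2\le\ell'\|u\|_\infty+\|u\|_1\le\|u\|_1+o(1)\|h_{S^c}\|_1 .
\]
By \eqref{eq:op} and $\sqrt m=o(1)\tau\sqrt{\ell'}$, it follows that
\[
\|Au\|_2+\sqrt m\|u\|_2\le\tau\|u\|_1+o(1)\tau\|h_{S^c}\|_1 .
\]
Combine this with \eqref{eq:head} for $h'$, using $\|h'_{S^c}\|_1+\|u\|_1=\|h_{S^c}\|_1$. We obtain \eqref{eq:head} for all $h$, as required.
\end{proof}

\section{Proof of Theorem \ref{th:convex}}\label{sec:convex}

Put $B:=A/\sqrt m$. Let $\theta\in(0,1)$ and an integer $t\ge2$ be constants to be chosen, and put $s:=tk$. If $m\ge C(\theta,t)k\log(en)$, the restricted isometry property
\begin{equation}\label{eq:rip}
\|B_T^*B_T-\mathrm{Id}\|\le\theta\qquad(\#T\le2s)
\end{equation}
holds with probability at least $1-2e^{-c(\theta)m}$, by the usual net argument \cite[Chapter 9]{FR}. For $x\in\F^n$, let $x'$ be its restriction to a set $T_0$ of $\min\{2k,n\}$ largest entries, and put $\sigma:=\sigma_k(x)_1/\sqrt k$. Splitting $x-x'$ into groups of $k$ entries gives, under \eqref{eq:rip},
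\begin{equation}\label{eq:tail}
\|x-x'\|_2\le\sigma,\qquad\|B(x-x')\|_2\le2\sigma .
\end{equation}

We first analyze the vector $u$ in \eqref{eq:cvx}. Entrywise estimates are used only to bound medians, and uniformity in $x$ comes from Gaussian concentration. This is why $k^2\log(en)$ measurements are enough.

\begin{lem}\label{lem:anchor}
Let $\varepsilon>0$, and let $\theta$ be sufficiently small in terms of $\varepsilon$. There are $C,c>0$, depending only on $\varepsilon$ and $\theta$, such that the following holds with probability at least $1-Ce^{-cm}$ if $m\ge Ck^2\log(en)$. For every $x$ with $\sigma<\theta\|x'\|_2$, the vector $u$ computed from $|Ax|$ satisfies $\dist(u,x'/\|x'\|_2)\le\varepsilon$.
\end{lem}
\begin{proof}
Let $\delta$ be small in terms of $\varepsilon$, and $\theta$ small in terms of $\delta$. Assume \eqref{eq:rip} with $t=2$. For a set $J$ of rows, let $A^J$ be the corresponding submatrix and put
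\[
N_J(X):=m^{-1/2}\|A^JX^{1/2}\|_F=\Big(\frac1m\sum_{i\in J}a_i^*Xa_i\Big)^{1/2},\qquad X\in\mathcal K .
\]
For fixed $J$ this is an $m^{-1/2}$-Lipschitz function of $A$, since $\|X\|\le1$. Also $|N_J-N_{J'}|\le N_{J\triangle J'}$.

\textbf{Step 1: Control small sets of rows.}
Fix $J$ with $\#J\le\theta^{1/3}m\le\delta^2m$. By Bernstein's inequality, with probability at least $3/4$ all entries of $(A^J)^*A^J-(\#J)\mathrm{Id}$ have modulus at most $C\sqrt{m\log(en)}\le\delta^2m/(2k)$. So $\sup_{\mathcal K}N_J$ has median at most $\sqrt2\delta$. By \eqref{eq:conc}, it exceeds $3\delta$ with probability at most $e^{-\delta^2m/2}$. For small $\theta$ there are at most $e^{\delta^2m/4}$ such sets. We may therefore assume that $\sup_{\mathcal K}N_J\le3\delta$ for all of them.

\textbf{Step 2: Treat a fixed direction.}
For a unit vector $v$, let $I_v:=\{i:|a_i^*v|\ge1\}$, $\xi:=A^{I_v}v$ and $P:=\mathrm{Id}-vv^*$. Put $\alpha:=\PP(|g|\ge1)$ and $\beta:=\E(|g|^2-1)_+>0$. With probability at least $1-Ce^{-cm}$, the vector $Av$ is such that $\#I_v/m$ and $\|\xi\|_2^2/m$ are within $\delta^2$ of $\alpha$ and $\alpha+\beta$, and
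\begin{equation}\label{eq:band}
\#\{i:\big||a_i^*v|-1\big|\le\sqrt\theta\}\le4\sqrt\theta\,m .
\end{equation}
Condition on such a value of $Av$. Then $A^{I_v}$ has the law of $\xi v^*+GP$, with $G$ standard Gaussian, and
\[
(A^{I_v})^*A^{I_v}-\|\xi\|_2^2vv^*-(\#I_v)P=PG^*\xi v^*+v\xi^*GP+P\big(G^*G-(\#I_v)\mathrm{Id}\big)P .
\]
The entries of the first two terms on the right are Gaussian with variance at most $2m$. Those of the third are sums of at most $m$ independent centered variables with bounded subexponential norms. With probability at least $3/4$, all entries of the sum are thus at most $C\sqrt{m\log(en)}\le\delta^2m/(2k)$ in modulus. On that event, $|N_{I_v}(X)^2-\alpha-\beta v^*Xv|\le2\delta^2$ on $\mathcal K$. Applying \eqref{eq:conc} to $G$ gives
\begin{equation}\label{eq:NI}
\sup_{X\in\mathcal K}\big|N_{I_v}(X)-\sqrt{\alpha+\beta v^*Xv}\big|\le3\delta
\end{equation}
with overall probability at least $1-Ce^{-cm}$. By a union bound, we may assume \eqref{eq:band} and \eqref{eq:NI} for all $v$ in $\theta$-nets of the unit spheres of all coordinate subspaces of dimension $\min\{2k,n\}$.

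\textbf{Step 3: Treat all signals.}
Let $\sigma<\theta\|x'\|_2$, and let $v$ be a net point supported on $T_0$ within $\theta$ of $x'/\|x'\|_2$. By \eqref{eq:rip} and \eqref{eq:tail}, $\||Bx|/\|x'\|_2-|Bv|\|_2\le4\theta$ and $|\|Bv\|_2-1|\le\theta$. Hence $y=|Ax|$ satisfies
\[
\big\|\sqrt m\,y/\|y\|_2-|Av|\big\|_2\le9\theta\sqrt m .
\]
With \eqref{eq:band}, this gives $\#(I\triangle I_v)\le(81\theta+4\sqrt\theta)m\le\theta^{1/3}m$. By Step 1, \eqref{eq:NI} holds for $N_I$ with $6\delta$ in place of $3\delta$. Since $vv^*\in\mathcal K$, the maximizer satisfies $v^*\widehat Xv\ge1-C\delta$ with a universal $C$. All eigenvalues of $\widehat X$ after the first are at most $1/2$, so $v^*\widehat Xv\le(1+|\ip uv|^2)/2$. Therefore $\dist(u,x'/\|x'\|_2)\le C\sqrt\delta+\theta\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
If $m\ge80s\log(en)$, Lemma \ref{lem:small} applies to $\Sigma_{2s}$ with $\lambda\le2$. It gives a universal $c_0\in(0,1)$, independent of $t$, such that
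\begin{equation}\label{eq:int}
\big\||Bv|^2-|Bw|^2\big\|_1\ge2c_0\dist(v,w)(\|v\|_2+\|w\|_2)\qquad(v,w\in\Sigma_{2s}).
\end{equation}
Put $\varepsilon:=c_0/10$ and $\lambda_0:=c_0/8$, and fix $\theta\le c_0$ as in Lemma \ref{lem:anchor}. We choose $t$ last. Work on the event where \eqref{eq:rip}, \eqref{eq:int} and the conclusion of that lemma hold.

All unimodular multiples of $x$ are feasible in \eqref{eq:cvx}. Take any feasible point whose objective value is at most the least of theirs. Multiply it by a phase to obtain $z$ with $\ip z{x'}\ge0$. Put $h:=z-x$, $H:=\|h\|_1/\sqrt k$ and $E:=\sigma+H/\sqrt t$. Since $\|z\|_1-\|x\|_1\ge\|h\|_1-2\sqrt k\|h\|_2-2\sigma_k(x)_1$, we have
\begin{equation}\label{eq:opt}
\lambda_0(H-2\|h\|_2-2\sigma)\le|\ip zu|-|\ip xu| .
\end{equation}

\textbf{Step 1: Use feasibility.}
Let $h'$ keep the entries of $h$ on $T_0$ and its $s$ largest other entries, and put $z':=x'+h'$. Then $\|h-h'\|_2\le H/\sqrt t$, $\|B(h-h')\|_2\le2H/\sqrt t$ and $\dist(x',z')=\|h'\|_2$. From $|Bz|\le|Bx|$ and \eqref{eq:tail} we get $\|(|Bz'|-|Bx'|)_+\|_2\le4E$. So \eqref{eq:int} gives
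\begin{align*}
\|Bx'\|_2^2-\|Bz'\|_2^2&=\big\||Bx'|^2-|Bz'|^2\big\|_1-2\big\|(|Bz'|^2-|Bx'|^2)_+\big\|_1\\
&\ge(2c_0\|h'\|_2-16E)(\|x'\|_2+\|z'\|_2).
\end{align*}
The left side equals $-\operatorname{Re}\ip{Bh'}{B(x'+z')}$. By \eqref{eq:rip}, it is at most $\|x'\|_2^2-\|z'\|_2^2+\theta\|h'\|_2(\|x'\|_2+\|z'\|_2)$. Hence
\begin{equation}\label{eq:feas}
\|z'\|_2-\|x'\|_2\le-c_0\|h\|_2+17E .
\end{equation}
This also holds if $x'=z'=0$, since then $\|h\|_2\le E$.

\textbf{Step 2: Bound the linear term.}
We claim that
\begin{equation}\label{eq:lin}
|\ip zu|-|\ip xu|\le-\tfrac{c_0}2\|h\|_2+C_1E,
\end{equation}
with $C_1$ independent of $t$. If $\theta\|x'\|_2\le\sigma$, then \eqref{eq:feas} gives $c_0\|h\|_2\le(17+1/\theta)E$. The left side of \eqref{eq:lin} is at most $\|h\|_2$, so the claim follows.

Otherwise put $R:=\|x'\|_2$ and $v:=x'/R$, so that $\ip xv=R$ and $\|x\|_2\le2R$. The claim does not depend on the phase of $u$, so by Lemma \ref{lem:anchor} we may assume $\|u-v\|_2\le\varepsilon$. The number $r:=\ip hv=\ip{z'}v-R$ is real and lies in $[-R,\|z'\|_2-R]$. Write $z=(1+r/R)x+w$. Then $w\perp v$ and $\|w\|_2\le3\|h\|_2$. Therefore
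\[
|\ip zu|-|\ip xu|\le\frac rR|\ip xu|+3\varepsilon\|h\|_2\le r+5\varepsilon\|h\|_2 ,
\]
and \eqref{eq:feas} gives \eqref{eq:lin}.

\textbf{Step 3: Conclude.}
By \eqref{eq:opt} and \eqref{eq:lin},
\[
\lambda_0H+\tfrac{c_0}4\|h\|_2\le(C_1+2\lambda_0)\sigma+C_1H/\sqrt t .
\]
Choose $t\ge(2C_1/\lambda_0)^2$. Then $\|h\|_1\le C\sigma_k(x)_1$ and $\|h\|_2\le C\sigma_k(x)_1/\sqrt k$. These bounds hold on a nonempty closed sublevel set of \eqref{eq:cvx}. So a minimizer exists, and every minimizer satisfies both error bounds.
\end{proof}

\end{document}
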